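\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\spt}{\mathrm{spt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\bR}{\mathbb{R}}

\title{A PPW inequality for the fourth eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The disk is conjectured to maximize the ratio $\lambda_4/\lambda_1$ of Dirichlet eigenvalues among bounded plane domains. We prove the conjecture for centrally symmetric domains, and characterize equality. For arbitrary plane domains we obtain the bound $5.269$, against the conjectured $4.561$.
\end{abstract}

\maketitle

\section{Introduction}

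In 1956 Payne, P\'olya and Weinberger \cite{ppw} asked how large the ratios of low frequencies of a membrane can be. The first sharp answer is due to Ashbaugh-Benguria.

\begin{theorem}[\cite{ab}]\label{theorem:ab}
Every bounded domain in $\bR^2$ satisfies $\lambda_2 \leq K \lambda_1$, where $K = j_{1,1}^2/j_{0,1}^2 \approx 2.539$ is the ratio for a disk.
\end{theorem}

Here $\lambda_1 < \lambda_2 \leq \lambda_3 \leq \cdots$ are the eigenvalues of $-\Delta$ on $H^1_0(\Omega)$, and $j_{\nu,k}$ is the $k$-th positive zero of the Bessel function $J_\nu$. A domain is a connected open set, with no assumption on its boundary.

Two further questions from \cite{ppw} were answered very recently.

\begin{theorem}[\cite{hszz-ratio}, \cite{hszz-sum}, \cite{chen-yang}]\label{theorem:sum}
Every bounded domain in $\bR^2$ satisfies $\lambda_{m+1} \leq K\lambda_m$ for all $m$, and $\lambda_2 + \lambda_3 \leq 2K\lambda_1$.
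\end{theorem}

The bound on the sum has a sharp analogue in every dimension. See \cite{hszz-sum} for the history, including work of Tanaka in dimensions two and three.

The disk does not maximize $\lambda_3/\lambda_1$, since a suitable rectangle has ratio $35/11$. At $\lambda_4$ the spectrum of the disk jumps again, and it is a long-standing conjecture (see \cite{ashbaugh}, \cite[Chapter 6]{henrot}) that
\begin{equation}\label{eqn:conj}
\frac{\lambda_4}{\lambda_1} \leq \frac{j_{2,1}^2}{j_{0,1}^2} \approx 4.561
\end{equation}
for every bounded plane domain. For numerical work see Osting \cite{osting}.

Ashbaugh-Benguria \cite{ab-higher} proved $\lambda_4 \leq K\lambda_2$, which bounds the ratio by $K^2 \approx 6.445$. The best bound we can extract from the literature is $5.641$. It follows from Theorem \ref{theorem:sum} and Yang's inequality \cite{yang}, which here reads $\sum_{i \leq 3} (\lambda_4 - \lambda_i)(\lambda_4 - 3\lambda_i) \leq 0$.

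We prove the conjecture for all domains with a center of symmetry.

\begin{theorem}\label{theorem:main}
Let $\Omega \subset \bR^2$ be a bounded domain with $\Omega = -\Omega$. Then \eqref{eqn:conj} holds, with equality if and only if $\Omega$ is a disk, less a set of zero capacity.
\end{theorem}

We have not been able to remove the symmetry, so the full conjecture remains open. For general domains we prove the following.

\begin{theorem}\label{theorem:general}
Every bounded domain in $\bR^2$ satisfies
\[
\frac{\lambda_4}{\lambda_1} \leq \frac{j_{0,2}^2}{j_{0,1}^2} \approx 5.269 .
\]
\end{theorem}

\begin{remark}
The main step in Theorem \ref{theorem:main} is a sharp bound on the second \emph{even} eigenvalue (Theorem \ref{theorem:even}). One can view this as a version of Theorem \ref{theorem:ab} on the cone $\bR^2/\{\pm 1\}$, which carries positive curvature at its vertex.
\end{remark}

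As in \cite{ab}, we multiply the first eigenfunction $u$ of $\Omega$ by a quotient $G$ of eigenfunctions of the disk. Our $G$ has angular degree two. If $\Omega$ is invariant under a quarter turn, which is the kind of hypothesis used in \cite{ab-more}, then $Gu$ is automatically orthogonal to $u$. Under central symmetry alone it need not be, and moving the center would destroy evenness. We therefore subtract from $G$ a multiple of a radial bump. Completing a square shows this does no harm, provided the mass of $u$ lies close enough to the origin. If the mass lies further out, we show that a purely radial test function already does better than the disk.

The identity behind the square is the degree two form of one due to Song-Zhang \cite[Proposition 3.2]{song-zhang}; see also \cite{li-tang-zhang} and \cite[Lemma 2.3]{hszz-sum}. Our comparison arguments are in the spirit of Chiti \cite{chiti}, but use quadratic means over circles in place of rearrangement. For Theorem \ref{theorem:general} we adapt to circles the Borsuk-Ulam argument given for hyperplanes in \cite[Lemma 2.1]{hszz-sum}.

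All numerical input is in Lemmas \ref{lemma:model}, \ref{lemma:barrier} and \ref{lemma:weight}. It consists of a few values of Bessel functions, and estimates for explicit polynomials of one variable.

\section{Preliminaries}

Write
\[
\alpha = j_{0,1} = 2.404825\ldots, \quad \gamma = j_{2,1} = 5.135622\ldots, \quad \delta = \gamma^2 - \alpha^2 = 20.5914\ldots
\]
We scale $\Omega$ so that $\lambda_1 = \alpha^2$, and let $u$ be its positive first eigenfunction, extended by zero to $\bR^2$. For any Lipschitz function $g$, testing the equation with $gu$ gives
\begin{equation}\label{eqn:test}
\int g|\nabla u|^2 + u \nabla g \cdot \nabla u = \alpha^2 \int g u^2 .
\end{equation}
Given $\Lambda > \alpha^2$ and a real or complex Lipschitz function $f$, define
\[
Q_\Lambda(f) = \int \left( |\nabla f|^2 - (\Lambda - \alpha^2)|f|^2 \right) u^2 .
\]
By \eqref{eqn:test} this equals $\int |\nabla (fu)|^2 - \Lambda |fu|^2$. So $Q_\Lambda(f) < 0$ means that $fu$ is a non-zero element of $H^1_0(\Omega)$ with Rayleigh quotient below $\Lambda$.

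\begin{definition}
Let $\rho$ be either $|x - p|$ for some point $p$, or an affine function with $|\nabla \rho| = 1$ which is positive on $\overline\Omega$. The \emph{profile} of $u$ with respect to $\rho$ is
\[
y(r) = \left( \int_{\{\rho = r\}} u^2 \right)^{1/2}, \quad r > 0 .
\]
\end{definition}

For a function $f$ of one variable we abbreviate $Q_\Lambda(f \circ \rho)$ to $Q_\Lambda(f)$. Thus
\[
Q_\Lambda(f) = \int_0^\infty \left( f'^2 - (\Lambda - \alpha^2) f^2 \right) y^2 \, dr .
\]
The next inequality is of a classical type, going back to Carleman.

\begin{prop}\label{prop:profile}
Any profile satisfies, as distributions on $(0, \infty)$,
\begin{equation}\label{eqn:sub}
y'' + \omega y \geq 0, \quad \text{where } \omega(r) = \alpha^2 + \frac{1}{4r^2} .
\end{equation}
In particular $y$ is locally Lipschitz, and has one-sided derivatives $y'(r^-) \leq y'(r^+)$.
\end{prop}

\begin{proof}
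Suppose $\rho = |x - p|$. Use polar coordinates about $p$, and set $\varphi = y/\sqrt{r}$. Then $\varphi \in H^1_{loc}(0, \infty)$, and
\begin{equation}\label{eqn:phi}
\varphi^2 = \int u^2 \, d\theta, \quad \varphi\varphi' = \int u u_r \, d\theta, \quad \varphi'^2 \leq \int |\nabla u|^2 \, d\theta .
\end{equation}
Let $\varphi_\epsilon = \sqrt{\varphi^2 + \epsilon}$, so that $\varphi_\epsilon \varphi_\epsilon' = \varphi\varphi'$ and $|\varphi_\epsilon'| \leq |\varphi'|$. By approximation, \eqref{eqn:test} holds for radial $g$ which are compactly supported in $(0,\infty)$ and $H^1$ in the variable $r$. Take $g = \eta/\varphi_\epsilon$, with $0 \leq \eta \in C^\infty_c(0, \infty)$. We get
\[
\alpha^2 \int \eta \frac{\varphi^2}{\varphi_\epsilon} \, r dr \geq \int (g \varphi_\epsilon'^2 + g' \varphi_\epsilon \varphi_\epsilon') \, r dr = \int \eta' \varphi_\epsilon' \, r dr .
\]
Letting $\epsilon \to 0$ gives $(r\varphi')' + \alpha^2 r \varphi \geq 0$, which is \eqref{eqn:sub}. For affine $\rho$, the same calculation without the weight $r$ gives the stronger inequality $y'' + \alpha^2 y \geq 0$.

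In either case $y$ is continuous, so $y''$ is locally bounded below. This gives the last assertion.
\end{proof}

\section{Chiti and Sturm}

We compare the profile with positive supersolutions of \eqref{eqn:sub}.

\begin{lemma}\label{lemma:chiti}
Let $w > 0$ be a $C^2$ function with $w'' + \omega w \leq 0$ on an interval in $(0,\infty)$. Then the Wronskian
\[
W = y'w - yw' = w^2 (y/w)'
\]
is non-decreasing on that interval. If $\rho = |x - p|$ and $w = \sqrt{r} J_0(\alpha r)$, then moreover $W \geq 0$ on $(0,1)$.
\end{lemma}

\begin{proof}
We have $W' = y''w - yw'' \geq 0$. In the special case, if $W$ were negative somewhere then $(\varphi/J_0(\alpha r))' \leq -c/r$ near $0$, for some $c > 0$. But by \eqref{eqn:phi} this derivative is square integrable near $0$ with respect to $r dr$.
\end{proof}

\begin{definition}
A \emph{model} for $\Lambda$ consists of numbers $0 < a < R_0 < b$, and solutions on $[a,b]$ of
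\[
w'' + \left(\alpha^2 + \frac{1}{4r^2}\right) w = 0, \qquad k'' + \left(\Lambda + \frac{1}{4r^2}\right) k = 0,
\]
such that $w > 0$, $k \not\equiv 0$, and $k(a) = k(R_0) = k(b) = 0$.
\end{definition}

Fix a model. The quotient $f = k/w$ solves
\begin{equation}\label{eqn:f}
(w^2 f')' = -(\Lambda - \alpha^2) w^2 f .
\end{equation}
By Rolle's theorem $f$ has critical points on both sides of $R_0$. Let $a' < R_0 < b'$ be the nearest ones. Then $ff' \leq 0$ on $[a', R_0]$, and $ff' \geq 0$ on $[R_0, b']$.

Let $f_+$ be the restriction of $f$ to $[R_0, b']$, and $f_-$ its restriction to $[a', R_0]$, each extended continuously to $\bR$ by constants. So $f_+$ vanishes to the left of $R_0$, and $f_-$ to the right. For $R \geq R_0$ define the translates
\[
f_\pm^R(r) = f_\pm(r - R + R_0), \quad w^R(r) = w(r - R + R_0),
\]
and let $W^R$ be the Wronskian of $y$ and $w^R$. Since $\omega$ is decreasing, Lemma \ref{lemma:chiti} applies to every $w^R$.

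\begin{prop}\label{prop:sides}
Let $y$ be any profile, and $R \geq R_0$.
\begin{enumerate}
\item[A)] If $W^R(R^+) \geq 0$ and $y \not\equiv 0$ on $[R, \infty)$, then $Q_\Lambda(f_+^R) < 0$.
\item[B)] If $W^R(R^-) \leq 0$ and $y \not\equiv 0$ on $(0, R]$, then $Q_\Lambda(f_-^R) < 0$.
\end{enumerate}
At least one of these two cases occurs.
\end{prop}

\begin{proof}
We prove A). Put $R' = b' + R - R_0$, and drop the superscripts. By Lemma \ref{lemma:chiti}, $y/w$ is non-decreasing on $[R, R']$. Using \eqref{eqn:f} and $f_+(R) = f_+'(R') = 0$, we have
\begin{align*}
\int_R^{R'} \left( f_+'^2 - (\Lambda - \alpha^2) f_+^2 \right) y^2
&= \int_R^{R'} (w^2 f_+ f_+')' \frac{y^2}{w^2} \\
&= -\int_R^{R'} w^2 f_+ f_+' \left( \frac{y^2}{w^2} \right)' \leq 0 .
\end{align*}
The rest of $Q_\Lambda(f_+)$ is a negative multiple of $\int_{R'}^\infty y^2$. If that integral vanished then $y(R') = 0$, and monotonicity would force $y \equiv 0$ on $[R, \infty)$. This proves A), and B) is symmetric.

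Finally, $W^R(R^-) \leq W^R(R^+)$, so one of the two sign conditions holds. This is enough if $y(R) > 0$. If $y(R) = 0$ then both sign conditions hold, and $y$ is non-trivial on at least one side of $R$.
\end{proof}

For Theorem \ref{theorem:main} we need a model for $\gamma^2$ with $w$ decreasing as early as possible.

\begin{lemma}\label{lemma:model}
There is a model for $\Lambda = \gamma^2$ with $a < 0.6 < R_0$, and $w' < 0$ on $[0.6, b]$.
\end{lemma}

\begin{proof}
Let $C = J_0 + 0.625\, Y_0$ and $\tilde C = J_0 + 0.95\, Y_0$, and take
\[
w = \sqrt{r}\, C(\alpha r), \qquad k = \sqrt{r}\, \tilde C(\gamma r) .
\]
To three decimal places,
\[
\begin{array}{c|ccccc}
s & 0.2 & 0.3 & 3.1 & 3.2 & 6.3 \\ \hline
\tilde C(s) & -0.037 & 0.211 & 0.034 & -0.028 & 0.010
\end{array}
\]
So $k$ has zeros with $\gamma a \in (0.2, 0.3)$, $\gamma R_0 \in (3.1, 3.2)$ and $\gamma b \in (3.2, 6.3)$. It follows that $a < 0.6 < R_0$, and $[\alpha a, \alpha b] \subset [0.093, 2.951]$.

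To the same accuracy, $C(0.093) = 0.010$ and $C(2.951) = 0.002$. The quotient $C/J_0$ increases on $(0, j_{0,1})$ and on $(j_{0,1}, j_{0,2})$, since $Y_0/J_0$ does. Hence it is positive on $[0.093, \alpha)$ and negative on $(\alpha, 2.951]$. As $Y_0(\alpha) > 0$, we conclude $C > 0$ on $[0.093, 2.951]$.

Thus $w$ is positive and concave on $[a,b]$. The sign of $w'$ is that of $C(s) + 2sC'(s)$ at $s = \alpha r$. This expression equals $-0.004$ at $s = 1.442 < 0.6\alpha$.
\end{proof}

Let $r_0 = 0.6 - \sqrt{0.3}$, and define a positive function on $(r_0, \infty)$ by
\[
y_0(r) = \left\{ \begin{array}{l l} 1 - \frac{10}{3}(0.6 - r)^2 & r_0 < r \leq 0.6 \\ 1 & r \geq 0.6 . \end{array} \right.
\]
Here and below write $t = 1 - r^2$. Define the polynomial
\begin{equation}\label{eqn:m}
m(r) = 20.5\, t^4 - 16 r^2 t^2 - r^2 t^4 (45 + 70 t^4) .
\end{equation}

\begin{lemma}\label{lemma:barrier}
We have $y_0'' + \omega y_0 \leq 0$ on $(r_0, 0.6)$. There is an $r_* \in (r_0, 1)$ with $m > 0$ on $[0, r_*)$ and $m < 0$ on $(r_*, 1)$, and
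\[
\int_{r_0}^1 m y_0^2 \, dr > 0 .
\]
\end{lemma}

\begin{proof}
Since $\alpha^2 < 5.8$, the first claim follows from the quartic inequality
\[
\frac{1}{r} - \frac{1}{20r^2} \leq 1.7 + \frac{58}{3}(0.6 - r)^2 \quad \text{on } (0, 0.6].
\]
The two sides differ by more than $0.08$, and are closest near $r = 0.525$.

In the variable $s = r^2$ we have
\[
\frac{m}{t^4} = 20.5 - \frac{16 s}{(1-s)^2} - 45 s - 70 s(1-s)^4 .
\]
The derivative of $s(1-s)^4$ on $[0,1]$ is at least $-(3/5)^3$, so $m/t^4$ is strictly decreasing. It changes sign between $r = 0.4$ and $r = 0.5$. Lastly, integrating the polynomials gives
\[
\int_{r_0}^{0.6} m y_0^2 \, dr > 0.62, \qquad \int_{0.6}^1 m \, dr > -0.55 . \qedhere
\]
\end{proof}

We can now show that if radial test functions fail, then $u$ is concentrated near the origin. Write $Q = Q_{\gamma^2}$, and let $B$ be the unit disk centered at the origin.

\begin{theorem}[concentration]\label{theorem:concentration}
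Suppose $Q(f) \geq 0$ for every radial Lipschitz function $f$ with $\int f u^2 = 0$. Then
\[
\int_B m(|x|) u^2 > 0 .
\]
\end{theorem}

\begin{proof}
Take $\rho = |x|$, and the model of Lemma \ref{lemma:model}. The sets
\[
A_\pm = \{ R \geq R_0 : Q(f_\pm^R) < 0 \}
\]
are relatively open, and cover $[R_0, \infty)$ by Proposition \ref{prop:sides}. They are also disjoint. Indeed, $f_+^R$ and $f_-^R$ live on opposite sides of $R$, so at a common point $Q$ would be negative definite on their span. That span contains a non-zero $f$ with $\int fu^2 = 0$.

Since $\Omega$ is bounded, large $R$ do not lie in $A_+$. By connectedness $A_+$ is empty. Proposition \ref{prop:sides} A) then shows, for each $R \geq R_0$, that either $W^R(R^+) < 0$ or $y \equiv 0$ on $[R, \infty)$. In both cases
\[
y'(R^+) w(R_0) \leq y(R) w'(R_0) \leq 0 .
\]
Taking $R = R_0$ and using Lemma \ref{lemma:chiti}, we also get $y'w \leq yw' \leq 0$ on $[0.6, R_0]$. Therefore $y'(r^+) \leq 0$ for all $r \geq 0.6$.

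As $y_0'(0.6) = 0$, the Wronskian of $y$ and $y_0$ is non-positive at $0.6$. By Lemmas \ref{lemma:chiti} and \ref{lemma:barrier} it is non-positive on $(r_0, 0.6)$. So $y/y_0$ is non-increasing on all of $(r_0, \infty)$, and the sign pattern of $m$ gives
\[
\int_0^1 m y^2 \geq \int_{r_0}^1 m y^2 \geq \frac{y(r_*)^2}{y_0(r_*)^2} \int_{r_0}^1 m y_0^2 .
\]
This is positive if $y(r_*) > 0$. If $y(r_*) = 0$, then $y$ vanishes on $[r_*, \infty)$, and the left side is positive because $m > 0$ on $[0, r_*)$.
\end{proof}

\section{Proof of Theorems}

The general bound needs only Proposition \ref{prop:sides} and Lemma \ref{lemma:chiti}.

\begin{proof}[Proof of Theorem \ref{theorem:general}]
Fix $\Lambda > j_{0,2}^2$. For small $\epsilon > 0$ the function $k = \sqrt{r}(J_0 + \epsilon Y_0)(\sqrt\Lambda r)$ has three zeros in $(0,1)$, close to $0$, $j_{0,1}/\sqrt\Lambda$ and $j_{0,2}/\sqrt\Lambda$. With $w = \sqrt{r} J_0(\alpha r)$ this gives a model for $\Lambda$.

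For $\xi \in S^3$ let
\[
P_\xi(x) = \xi_0 + \xi_1 x_1 + \xi_2 x_2 + \xi_3 |x|^2, \qquad \Gamma_\xi = \{ P_\xi = 0 \}.
\]
We claim some Lipschitz $f$ vanishes on $\Gamma_\xi$ and has $Q_\Lambda(f) < 0$. If $\Gamma_\xi$ is empty take $f = 1$. If it is a line, or a circle of radius at least $R_0$, write it as $\{\rho = R\}$ with $R \geq R_0$ and use Proposition \ref{prop:sides}. Otherwise it is a point or a smaller circle, and we let $\rho$ be the distance to its center. Then $W \geq 0$ on $(0,1)$ by Lemma \ref{lemma:chiti}. In particular $y \not\equiv 0$ on $[R_0, \infty)$, and $f_+ \circ \rho$ does the job.

Replace $f$ by $\max\{|f| - \epsilon, 0\}$ for a small $\epsilon$, and cut off far from $\Omega$. We may thus assume $\spt f$ is compact and disjoint from $\Gamma_\xi$. The same $f$ then works for nearby $\xi$. By compactness there are finitely many $f_j$ with $Q_\Lambda(f_j) < 0$, such that the continuous even functions
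\[
d_j(\xi) = \min_{\spt f_j} |P_\xi|
\]
have no common zero. Following \cite{hszz-sum}, define
\[
F_\xi = \sgn(P_\xi) \Big( \sum_j d_j(\xi)^2 f_j^2 \Big)^{1/2} .
\]
This function vanishes near $\Gamma_\xi$, so it is Lipschitz. Since $|\nabla F_\xi|^2 \leq \sum_j d_j^2 |\nabla f_j|^2$, we have
\[
Q_\Lambda(F_\xi) \leq \sum_j d_j(\xi)^2 Q_\Lambda(f_j) < 0 .
\]
The map $\xi \mapsto F_\xi u$ is odd, and is continuous into $L^2$ by dominated convergence. By the Borsuk-Ulam theorem some $F_\xi u$ is orthogonal to the first three eigenfunctions. Hence $\lambda_4 < \Lambda$.
\end{proof}

We turn to the sharp bound. On $B$ let $z$ and $v$ be the multiples of $J_0(\alpha r)$ and $J_2(\gamma r)$ for which
\[
z = t Z(t), \quad v = r^2 t V(t), \quad Z(0) = V(0) = 1 .
\]
Let $h = v/z$ for $r < 1$, and $h = 1$ for $r \geq 1$. Define
\[
G = h(r) e^{2i\theta}, \qquad \psi = 1 - h^2, \qquad \phi = \max\{t, 0\}^2 .
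\]
Our test function will be $G - c\phi$, for a constant $c$. To handle the cross term we use the vector field on $B$ given by
\[
X = \frac{\chi(r)}{z^2} (x_1, -x_2), \qquad \chi(r) = \int_r^1 z^2 (\delta h \phi - h'\phi') \frac{ds}{s} .
\]

\begin{lemma}\label{lemma:weight}
The functions $G$, $\psi$ and the field $X$ are smooth on $\overline B$, with $\psi = O(t^2)$ and $X = O(t^3)$. In $B$ we have $\psi > 0$, and
\[
\delta \phi^2 - |\nabla\phi|^2 - \frac{4|X|^2}{\psi} \geq m .
\]
\end{lemma}

\begin{proof}
By Lommel's expansion \cite[\S 5.22]{watson}, the Taylor coefficients of $Z$ and $V$ are
\[
Z_k = \frac{(\alpha/2)^k J_{k+1}(\alpha)}{(k+1)!\, J_1(\alpha)}, \qquad V_k = \frac{(\gamma/2)^k J_{k+3}(\gamma)}{(k+1)!\, J_3(\gamma)} .
\]
These are positive, since $j_{\nu,1}$ increases with $\nu$. The bound $J_\nu(s) \leq (s/2)^\nu/\nu!$ gives $\sum_{k \geq 9} k(Z_k + V_k) < 10^{-5}$, which controls all the tails below. The first coefficients are found from Bessel's equation, in the form
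\begin{align*}
k(k+1) Z_k &= k^2 Z_{k-1} - \tfrac{1}{4}\alpha^2 Z_{k-2}, \\
k(k+1) V_k &= k(k+2) V_{k-1} - \tfrac{1}{4}\gamma^2 V_{k-2} .
\end{align*}

In particular $Z_1 = 1/2$ and $V_1 = 3/2$. So $Z - (1-t)V = t^2 E$ for an entire function $E$, and $h = 1 - t^2 E/Z$. With dots denoting derivatives in $t$, we calculate
\[
z^2 (\delta h\phi - h'\phi') = r^2 t^4 \Pi, \qquad \Pi = \delta ZV + 16 EZ + 8t(\dot E Z - E \dot Z) .
\]
Therefore $2\chi = t^5 H$, where $H_k = \Pi_k/(k+5)$. This proves the assertions on smoothness and order of vanishing. The rounded coefficients are
\[
\begin{array}{c|ccccccc}
k & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
Z_k & 1 & 0.5 & 0.09237 & 0.00903 & 0.00055 & 0.00002 & 0.00000 \\
V_k & 1 & 1.5 & 0.90106 & 0.30212 & 0.06548 & 0.00999 & 0.00113 \\
E_k & 0.69131 & 0.60798 & 0.23719 & 0.05551 & 0.00885 & 0.00103 & 0.00009 \\
H_k & 6.330 & 9.757 & 6.908 & 3.000 & 0.902 & 0.201 & 0.035
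\end{array}
\]
and $\sum_{k \geq 7} |E_k| < 0.001$, $\sum_{k \geq 7} |H_k| < 0.01$.

For $0 \leq t \leq 1$ we deduce
\[
E \geq 0.691 + 0.607 t + 0.237 t^2, \qquad Z \leq 1 + 0.5 t + 0.102 t^2 ,
\]
and so $E/Z \geq g$, where $g = 0.69 + 0.26 t$. Since $h \geq 0$, this gives $t^2 g \leq 1 - h \leq 1$, and hence
\begin{equation}\label{eqn:psi}
\psi \geq t^2 g (2 - t^2 g) .
\end{equation}

Next let $T = 6.34 + 3.43 t + 0.85 t^2$. From $Z^2 \geq 1 + t + 0.434 t^2 + 0.110 t^3 + 0.018 t^4$ and the table, we have
\begin{align*}
T Z^2 &\geq 6.34 + 9.77 t + 7.03 t^2 + 3.03 t^3 + 0.86 t^4 + 0.15 t^5 \\
&\geq 6.331 + 9.757 t + 6.908 t^2 + 3.001 t^3 + 0.903 t^4 + 0.25 t^5 \geq |H| .
\end{align*}
As $4|X|^2 = r^2 t^6 H^2/Z^4$, we obtain from \eqref{eqn:psi} that
\[
\frac{4|X|^2}{\psi} \leq r^2 t^4 \frac{T^2}{g(2 - t^2 g)} \leq r^2 t^4 (45 + 70 t^4) .
\]
The last step holds because the polynomial $(45 + 70t^4) g (2 - t^2 g) - T^2$ exceeds $0.8$ on $[0,1]$. Its minimum there is about $0.90$, near $t = 0.7$. Finally $\phi^2 = t^4$, $|\nabla \phi|^2 = 16 r^2 t^2$ and $\delta > 20.5$. Now compare with \eqref{eqn:m}.
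\end{proof}

\begin{prop}\label{prop:square}
Write $\zeta = \nabla z/z$ and $Du = \nabla u - u\zeta$ in $B$. For every real $c$,
\begin{align*}
Q(G - c\phi) \leq {}& -\int_B \psi \left| Du - \frac{2cuX}{\psi} \right|^2 - \int_{\bR^2 \setminus B} \left( \delta - \frac{4}{r^2} \right) u^2 \\
& - c^2 \int_B m u^2 .
\end{align*}
\end{prop}

\begin{proof}
By Lemma \ref{lemma:weight} the fields $\nabla\psi$, $\psi\zeta$ and $X$ are Lipschitz on $\overline B$ and vanish on $\partial B$. Since $u^2 \in W^{1,1}(\bR^2)$, we can integrate them by parts against $u^2$ without boundary terms.

Let $L = \Delta + 2\zeta \cdot \nabla$. In $B$ we have $\Div\, \zeta + |\zeta|^2 = -\alpha^2$ and $LG = -\delta G$. Using \eqref{eqn:test} with $g = \psi$, we calculate
\begin{align*}
\int_B \psi |Du|^2
&= \int_B \left( \alpha^2 \psi + \tfrac{1}{2}\Delta\psi + \Div(\psi\zeta) + \psi|\zeta|^2 \right) u^2 \\
&= \frac{1}{2} \int_B (L\psi) u^2 \\
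&= \int_B (\delta |G|^2 - |\nabla G|^2) u^2 .
\end{align*}
Outside $B$ we have $|G| = 1$ and $|\nabla G|^2 = 4/r^2$. Therefore
\[
Q(G) = -\int_B \psi |Du|^2 - \int_{\bR^2 \setminus B} \left( \delta - \frac{4}{r^2} \right) u^2 .
\]

By the definition of $\chi$,
\[
\Div X + 2\zeta \cdot X = \frac{r\chi'}{z^2} \cos 2\theta = (h'\phi' - \delta h\phi) \cos 2\theta .
\]
So the cross term is
\[
\mathrm{Re} \int (\nabla G \cdot \nabla\phi - \delta G\phi) u^2 = \int_B (\Div X + 2\zeta \cdot X) u^2 = -2\int_B u X \cdot Du ,
\]
and we obtain
\[
Q(G - c\phi) = Q(G) + 4c \int_B uX \cdot Du - c^2 \int_B (\delta\phi^2 - |\nabla\phi|^2) u^2 .
\]
Complete the square, and apply Lemma \ref{lemma:weight}.
\end{proof}

From now on assume $\Omega = -\Omega$. The spectrum splits into eigenvalues $\lambda_i^+$ with even eigenfunctions, and $\lambda_i^-$ with odd eigenfunctions. Since $\lambda_1$ is simple and $u > 0$, the function $u$ is even.

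\begin{theorem}\label{theorem:even}
If $\lambda_2^+ \geq \gamma^2$, then $H^1_0(\Omega) = H^1_0(B)$.
\end{theorem}

\begin{proof}
By min-max, $Q(f) \geq 0$ for every even Lipschitz $f$, real or complex, with $\int fu^2 = 0$. Radial functions are even, so Theorem \ref{theorem:concentration} gives $\int_B m u^2 > 0$. In particular $\int \phi u^2 > 0$.

Rotate $\Omega$ so that $\int Gu^2$ is real, and choose $c \in \bR$ with $\int (G - c\phi) u^2 = 0$. The function $G - c\phi$ is even, so $Q(G - c\phi) \geq 0$. On the other hand, all three terms on the right side of Proposition \ref{prop:square} are non-positive. Hence they all vanish.

We deduce that $c = 0$, that $u = 0$ a.e.\ outside $B$, and that $Du = z\nabla(u/z) = 0$ in $B$. So $\Omega \subset B$, and $u$ agrees a.e.\ in $B$ with a multiple of $z$. Any $\eta \in C^\infty_c(B)$ is then a constant multiple of $(\eta/z) u$, and so lies in $H^1_0(\Omega)$.
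\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We first show $\lambda_2^- < \gamma^2$. Use the model of Lemma \ref{lemma:model}. Given a unit vector $e$, take $\rho = x \cdot e + R$ with $R$ large. The profile is symmetric about $R$, so $y'(R^+) \geq 0$ by Proposition \ref{prop:profile}, and $y \not\equiv 0$ on $[R, \infty)$. Since $w'(R_0) < 0$, Proposition \ref{prop:sides} A) shows that
\[
g_e(x) = f_+(R_0 + x \cdot e)
\]
satisfies $Q(g_e) < 0$.

The functions $g_e$ and $g_{-e}$ live in opposite half-planes, so $Q(g_e - g_{-e}) < 0$. The function $(g_e - g_{-e})u$ is odd in $x$, depends continuously on $e$, and changes sign with $e$. For some $e$ it is therefore orthogonal to a first odd eigenfunction. This gives $\lambda_2^- < \gamma^2$.

Now $\lambda_4 \leq \max\{\lambda_2^+, \lambda_2^-\}$. So either $\lambda_4 < \gamma^2$, or else $\lambda_2^+ \geq \gamma^2$. In the second case Theorem \ref{theorem:even} shows that $\Omega$ is $B$ less a set of zero capacity. Any such domain has the spectrum of $B$, for which $\lambda_4 = \gamma^2$.
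\end{proof}

\end{document}
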